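\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\hh}{\hat h_\varphi}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kbar}{{\bar K}}
\newcommand{\Xcal}{{\mathcal X}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Quasi-integral points without Roth's theorem]
{Counting quasi-integral points in orbits without Roth's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\f$ be a rational map of degree at least two over a number field.
Hsia and Silverman bounded the number of points in an orbit of~$\f$
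that are quasi-$S$-integral with respect to a non-exceptional point,
using a quantitative form of Roth's theorem. We give a short proof of
their full theorem that uses only basic properties of heights, the
Riemann--Hurwitz formula, and one auxiliary polynomial in two
variables.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a number field~$K$, a finite set~$S$ of its places, and
$0<\ve\le1$. Roughly speaking, a point of~$\PP^1(K)$ is
\emph{quasi-$(S,\ve)$-integral} with respect to $A\in\PP^1(K)$ if its
proximity to~$A$ at the places of~$S$ accounts for at least the
fraction~$\ve$ of its height.

Suppose that $\f\in K(z)$ has degree $d\ge2$, that~$A$ is not
exceptional for~$\f$, and that $P\in\PP^1(K)$ has infinite orbit.
Silverman~\cite{Si93} showed that only finitely many of the
points~$\f^n(P)$ are quasi-integral with respect to~$A$. Hsia and
Silverman~\cite{HS} bounded their number by
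\[
  4^{\#S}\gamma+\log_d^+\left(\frac{h(\f)+\hh(A)}{\hh(P)}\right),
  \qquad \gamma=\gamma\bigl(d,\ve,[K:\QQ]\bigr).
\]
Their proof has two substantial inputs. One is a quantitative Roth
theorem at several places~\cite{Gr,Si87}. The other is an inverse
function theorem for the universal family of rational maps, which rests
on the distribution relation for arithmetic distance functions; see
Matsuzawa and Silverman~\cite{MS} for the corrected form of that
relation. This note proves all three parts of the main theorem
of~\cite{HS}, restated below as Theorem~\ref{thm:main}, without either
input.

As in~\cite{Si93,HS}, we pull back by an iterate~$\f^m$. If~$\f^m(x)$
is quasi-integral, then at some place of~$S$ the point~$x$ approximates
a point $\alpha\in\f^{-m}(A)$ with exponent about $\ve R/\#S$, where
\[
  R=d^m/e_\alpha(\f^m)
\]
and~$e_\alpha$ denotes the ramification index. The key observation is
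that \emph{the same number~$R$ bounds the degree of~$\alpha$ over~$K$},
because conjugate points are equally ramified. Since $R\to\infty$
with~$m$, we have no need for Roth's exponent. Any fixed multiple of
$\sqrt{\deg\alpha}$ will do, and with so much room the method of Thue
and Siegel takes about a page. It shows that any two such
approximations of large height have comparable heights. Heights grow
geometrically along an orbit, so the count follows at once.

Sections~\ref{sec:notation} and~\ref{sec:heights} fix notation and list
the textbook facts that we use. Section~\ref{sec:distance} obtains the
required distance estimate by factoring a binary form.
Section~\ref{sec:thue} proves the bounds for~$R$ and the Thue--Siegel
estimate. The main theorem is deduced in Section~\ref{sec:main}, and
Section~\ref{sec:integral} applies it to $S$-integral points.

\begin{remark}
The closest later work is that of Yap~\cite{Yap}. From it we take the
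idea of working at a single place while letting~$m$ grow with~$\#S$,
and that of iterating a one-step distance estimate. For $S$-integral
points, Yap obtains a bound that is almost linear in~$\#S$ and
independent of~$A$, which we do not recover. His proof uses the
quantitative Roth theorem and the inverse function theorem
of~\cite{HS}, and it treats superattracting~$A$ by a separate argument.
Here the inequality $[K(\alpha):K]\le R$ covers all non-exceptional~$A$
together.
\end{remark}

\begin{remark}
Improving an approximation exponent by pulling back is an idea of
Siegel~\cite{Sie29}. Proposition~\ref{prop:TS} is a crude form of the
classical Thue--Siegel principle~\cite{Th,Sie21} (see also
\cite{Ma,Bo}), and its proof follows Siegel's Wronskian method.
Lemma~\ref{lem:ram}(b) is a version of Silverman's ramification
estimate \cite[Lemma~3.52]{Si07}. Lemma~\ref{lem:dist} keeps the plan
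of \cite[Proposition~7]{HS}, namely a distribution inequality followed
by separation of the preimages. Our contribution is to show that
elementary forms of these tools, each proved below, suffice for the
whole theorem.
\end{remark}

\section{Notation and Preliminaries}
\label{sec:notation}

Put $D=[K:\QQ]$. For each place~$v$ of~$K$, we normalize $|\cdot|_v$
to restrict to a usual absolute value on~$\QQ$, we fix an extension
to~$\Kbar$, and we set $d_v=[K_v:\QQ_v]/D\le1$. Let~$\|\cdot\|_v$ be
the Euclidean norm on~$\Kbar^2$ if~$v$ is archimedean, and the maximum
norm otherwise. For $x=[x_0,x_1]$ and $y=[y_0,y_1]$ in~$\PP^1(\Kbar)$,
put
\[
  \rho_v(x,y)=\frac{|x_0y_1-x_1y_0|_v}{\|(x_0,x_1)\|_v\,\|(y_0,y_1)\|_v},
  \qquad \lambda_v(x,y)=-\log\rho_v(x,y).
\]
The \emph{chordal metric}~$\rho_v$ is bounded by~$1$ and is invariant
under $z\mapsto1/z$.

Throughout, $\f\in K(z)$ has degree $d\ge2$. A point is
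\emph{wandering} if its forward orbit is infinite, and
\emph{exceptional} if it lies in a finite set~$Z$ with $\f^{-1}(Z)=Z$.
Constants implied by~$O$ and~$\ll$ depend only on $d$, $D$, and~$\ve$.

The \emph{length}~$L(F)$ of a polynomial~$F$ over~$\ZZ$ is the sum of
the absolute values of its coefficients. We use the box principle in
the following form \cite[Lemma~2.9.1]{BG}.

\begin{lemma}[Siegel's lemma]
\label{lem:box}
A system of~$M$ homogeneous linear equations in $U>M$ unknowns, with
integer coefficients of absolute value at most $B\ge1$, has a nonzero
integer solution whose entries have absolute value at most
$(UB)^{M/(U-M)}$.
\end{lemma}

\section{Height Functions}
\label{sec:heights}

Let~$h$ be the absolute logarithmic height. We use Northcott's theorem,
that a projective space has only finitely many points of bounded height
and degree, together with the following standard
facts~\cite[Chapter~1]{BG}.

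\begin{itemize}
\item[(H1)]
For $0\ne F\in\ZZ[X,Y]$ and $x,y\in\Kbar$,
\[
  h\bigl(F(x,y)\bigr)\le\log L(F)+(\deg_XF)h(x)+(\deg_YF)h(y).
\]
\item[(H2)]
A root of a nonzero $G\in\ZZ[X]$ has height at most $\log L(G)$.
If $p\in\ZZ[X]$ is the minimal polynomial of~$\alpha$, then
\[
  \log L(p)\le(\deg p)\bigl(h(\alpha)+\log2\bigr).
\]
\item[(H3)]
(Liouville's inequality) For a number field $E\subset\Kbar$, an element
$\xi\in E^*$, and distinct points $x,y\in\PP^1(E)$, the product formula
gives
\begin{align*}
  \bigl|\log|\xi|_v\bigr|&\le[E:\QQ]\,h(\xi),\\
  \lambda_v(x,y)&\le[E:\QQ]\bigl(h(x)+h(y)+\log2\bigr).
\end{align*}
\end{itemize}

Write $\f=[f,g]$ with coprime forms $f,g\in K[X_0,X_1]$ of degree~$d$,
and let~$h(\f)$ be the projective height of the vector of all their
coefficients. The canonical height $\hh(x)=\lim d^{-n}h(\f^nx)$
satisfies
\begin{equation}
  \label{eq:can}
  \hh(\f x)=d\,\hh(x),\qquad \bigl|\hh(x)-h(x)\bigr|\ll h(\f)+1
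\end{equation}
on~$\PP^1(\Kbar)$, and it is positive at wandering
points~\cite[\S3.4]{Si07}. To see the dependence on~$\f$, express
$\operatorname{Res}(f,g)X_j^{2d-1}$ in terms of~$f$ and~$g$. With the
triangle inequality this gives $|h(\f x)-dh(x)|\ll h(\f)+1$,
and~\eqref{eq:can} follows by telescoping.

If $P\in\PP^1(K)$ is wandering, then
\begin{equation}
  \label{eq:one}
  1\ll h(\f)+\hh(P).
\end{equation}
Indeed, the right side is positive. By~\eqref{eq:can} and Northcott's
theorem, it is less than~$1$ for only finitely many pairs~$(\f,P)$
defined over fields of degree~$D$.

From now on we fix $A\in\PP^1(K)$ and put
\[
  H=1+h(\f)+\hh(A).
\]
By~\eqref{eq:can}, every iterated preimage~$\alpha$ of~$A$ satisfies
$h(\alpha)\ll H$.

\section{An Elementary Distance Estimate}
\label{sec:distance}

We show that if~$\f^m(x)$ is near~$A$, then~$x$ is near a single
preimage of~$A$.

\begin{lemma}
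\label{lem:dist}
Let $m\ge1$ and $N=d^m$. For each place~$v$ and each $x\in\PP^1(K)$,
there is a point $\alpha\in\f^{-m}(A)$ such that
\[
  \lambda_v(\f^mx,A)\le e_\alpha(\f^m)\lambda_v(x,\alpha)+O(N^3H).
\]
\end{lemma}

\begin{proof}
We drop the subscript~$v$. Scale the coefficients $f_i,g_i$ of $f,g$ so
that one of them is~$1$. They then have height at most~$h(\f)$. Let
$|\f|$ be the largest of their absolute values. Since~$f$ and~$g$ are
not proportional, some minor $\Delta=f_ig_k-f_kg_i$ is nonzero.

Given $b=[b_0,b_1]\in\PP^1(\Kbar)$, factor
$b_1f-b_0g=\ell_1\cdots\ell_d$ into linear forms. Their zeros
$\beta_1,\dots,\beta_d$ are the preimages of~$b$, listed with
multiplicity. Identifying points and linear forms with their coordinate
vectors, we have $|\ell_j(x)|=\|\ell_j\|\,\|x\|\,\rho(x,\beta_j)$, so
\[
  \rho(\f x,b)=\frac{\prod_j\|\ell_j\|}{\|b\|}\cdot
  \frac{\|x\|^d}{\|(f(x),g(x))\|}\cdot\prod_j\rho(x,\beta_j).
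\]
The coefficients $b_1f_i-b_0g_i$ and $b_1f_k-b_0g_k$ of
$\ell_1\cdots\ell_d$ have absolute value at most
$2^d\prod_j\|\ell_j\|$. Solving for~$b_0$ and~$b_1$ shows that the
first fraction is at least $|\Delta|/(2^{d+2}|\f|)$. The second is at
least $1/(2(d+1)|\f|)$, by the triangle inequality. Hence (H1) and~(H3)
give
\[
  \lambda(\f x,b)\le\sum_j\lambda(x,\beta_j)+O\bigl(h(\f)+1\bigr),
\]
uniformly in~$x$ and~$b$. Applying this $1+d+\dots+d^{m-1}\le N$ times,
we obtain
\begin{equation}
  \label{eq:distr}
  \lambda(\f^mx,A)\le
  \sum_{\beta\in\f^{-m}(A)}e_\beta(\f^m)\lambda(x,\beta)+O(NH).
\end{equation}

Let~$\alpha$ be a point of~$\f^{-m}(A)$ nearest to~$x$. Any other
point~$\beta$ of this set satisfies
$\rho(\alpha,\beta)\le2\rho(x,\beta)$ and $[K(\alpha,\beta):K]\le N^2$,
so~(H3) gives
\[
  \lambda(x,\beta)\le\lambda(\alpha,\beta)+\log2\ll N^2H.
\]
The multiplicities in~\eqref{eq:distr} add up to~$N$, and the lemma
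follows.
\end{proof}

\section{A Degree Estimate and a Weak Thue--Siegel Principle}
\label{sec:thue}

\begin{lemma}
\label{lem:ram}
Let $\alpha\in\f^{-m}(A)$ and $R=d^m/e_\alpha(\f^m)$.
\begin{itemize}
\item[\upshape(a)] $R\ge[K(\alpha):K]$.
\item[\upshape(b)] If~$A$ is not exceptional, then
  $R\ge\bigl(d/(d-1)\bigr)^{\lfloor m/3\rfloor}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The conjugates of~$\alpha$ over~$K$ lie in~$\f^{-m}(A)$ with equal
multiplicities, and the total multiplicity of this fiber is~$d^m$.

(b) We have $R=\prod_{i=0}^{m-1}d/e_{\f^i\alpha}(\f)$, so it suffices
to show that no three consecutive points in this product are totally
ramified. Suppose that $Q,\f Q,\f^2Q$ are such points. By the
Riemann--Hurwitz formula,~$\f$ has at most two totally ramified points,
so two of the three coincide. Thus $Z=\{Q,\f Q,\f^2Q\}$ satisfies
$\f(Z)\subset Z$, and in particular $A\in Z$. Each point of~$Z$ is the
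only preimage of its image, so~$\f$ permutes~$Z$ and $\f^{-1}(Z)=Z$.
This makes~$A$ exceptional.
\end{proof}

The next result takes the place of Roth's theorem.

\begin{proposition}
\label{prop:TS}
Let~$v$ be a place of~$K$, and let $\alpha\in\PP^1(\Kbar)$ have
degree~$\delta$ over~$\QQ$. If $x,y\in\PP^1(K)$ are both solutions~$z$
of
\begin{equation}
  \label{eq:TS}
  h(z)\ge50\delta^3\bigl(h(\alpha)+1\bigr),\qquad
  \lambda_v(z,\alpha)\ge30D\sqrt\delta\,h(z),
\end{equation}
then $h(y)<8\delta^2h(x)$.
\end{proposition}

\begin{proof}
Suppose instead that $t=\lfloor h(y)/h(x)\rfloor\ge8\delta^2$. Put
\[
  q=\bigl\lceil\sqrt\delta\,\bigr\rceil,\qquad
  r=\bigl\lceil(\delta+\tfrac14)t/q\bigr\rceil,\qquad T=t\,h(x).
\]
Then $q\le\min(\delta,2\sqrt\delta)$, $r\le2qt$, and $T\le h(y)\le2T$.

Applying $z\mapsto1/z$ if necessary, we may assume that
$|\alpha|_v\le1$. The points~$x$ and~$y$ are finite, as they have
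positive height. For $z\in\{x,y\}$ we have
$|z-\alpha|_v\le2\rho_v(z,\alpha)(1+|z-\alpha|_v)$ and
$\rho_v(z,\alpha)\le\frac14$, so
\begin{equation}
  \label{eq:close}
  |z-\alpha|_v\le4\rho_v(z,\alpha)\le\exp\bigl(-14Dq\,h(z)\bigr).
\end{equation}

\emph{Step 1: An auxiliary polynomial.}
Write $F_i=\frac1{i!}\partial^iF/\partial X^i$. We construct a nonzero
$F\in\ZZ[X,Y]$, with $\deg_XF<r$ and $\deg_YF<q$, such that
\begin{equation}
  \label{eq:aux}
  F_i(\alpha,\alpha)=0\quad(0\le i<t),\qquad 4^{r+q}L(F)<\exp(T).
\end{equation}
Let $p\in\ZZ[X]$ be the minimal polynomial of~$\alpha$, with leading
coefficient~$a$. In the basis $1,\alpha,\dots,\alpha^{\delta-1}$,
multiplication by~$a$ or by~$a\alpha$ is given by an integer matrix
whose columns have $\ell^1$-norm at most~$L(p)$. After multiplication
by~$a^{r+q}$, the vanishing conditions therefore become~$\delta t$
linear equations with integer coefficients bounded by $2^rL(p)^{r+q}$.
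There are $qr\ge(\delta+\frac14)t$ unknowns, so Lemma~\ref{lem:box}
gives a solution with
\[
  L(F)\le qr\bigl(qr\,2^rL(p)^{r+q}\bigr)^{4\delta}.
\]
By~(H2) and the inequalities $\log(qr)\le r+q\le3\delta t$,
\begin{align*}
  \log\bigl(4^{r+q}L(F)\bigr)
  &\le(r+q)\bigl(3+4\delta(2+\log L(p))\bigr)\\
  &\le45\delta^3t\bigl(h(\alpha)+1\bigr)<T.
\end{align*}

\emph{Step 2: $F_i(x,y)\ne0$ for some $i\le t/2$.}
Write $F=\sum_{k<q}G_k(X)Y^k$, and let~$V$ be the $\Kbar$-span of
the~$G_k$. Let $W\in\ZZ[X]$ be the Wronskian of a basis of~$V$ chosen
among the~$G_k$. Then $W\ne0$ and
$\deg W\le q(r-1)<(\delta+\frac14)t$. Any nonzero $G\in V$ belongs to
some basis, and a change of basis multiplies~$W$ by a nonzero constant.
Since only derivatives of order less than~$q$ occur in~$W$,
\begin{equation}
  \label{eq:wronski}
  \ord_zW\ge\ord_zG-q\qquad(0\ne G\in V,\ z\in\Kbar).
\end{equation}

The polynomial $F(X,\alpha)\in V$ is nonzero because $q\le\delta$, and
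it vanishes to order at least~$t$ at~$\alpha$. Hence~$W$ vanishes to
order at least $t-q$ at~$\alpha$, and so at each of its~$\delta$
conjugates. None of these is~$x$, since $h(x)>h(\alpha)$. Counting the
zeros of~$W$ gives $\ord_xW\le t/4+\delta q$.

The polynomial $F(X,y)\in V$ is also nonzero. Otherwise~$y$ would be a
root of a nonzero integer polynomial of length at most~$L(F)$, and~(H2)
would give $h(y)<T$. By~\eqref{eq:wronski}, the order~$i$ of $F(X,y)$
at~$x$ satisfies
\[
  i\le t/4+\delta q+q\le t/4+2\delta^2\le t/2.
\]

\emph{Step 3: The size of $\xi=F_i(x,y)\in K^*$.}
Since $L(F_i)\le2^rL(F)$, it follows from~(H1) and~\eqref{eq:aux} that
$h(\xi)\le T+rh(x)+qh(y)\le5qT$. Thus~(H3) gives
\[
  \log|\xi|_v\ge-5DqT.
\]
Now expand~$F_i$ in the monomials $(X-\alpha)^j(Y-\alpha)^k$. The
$v$-adic absolute values of the coefficients add up to at most
$2^{r+q}L(F_i)<\exp(T)$. By~\eqref{eq:aux}, every monomial that occurs
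has $k\ge1$ or $j\ge t-i\ge t/2$. By~\eqref{eq:close}, its absolute
value at~$(x,y)$ is at most $\exp(-7DqT)$. Hence
\[
  \log|\xi|_v\le T-7DqT\le-6DqT,
\]
which is a contradiction.
\end{proof}

\section{Counting the Quasi-Integral Points in an Orbit}
\label{sec:main}

We can now prove the main theorem of~\cite{HS}.

\begin{theorem}[Hsia--Silverman]
\label{thm:main}
Suppose that $\f\in K(z)$ has degree $d\ge2$, that $A\in\PP^1(K)$ is
not exceptional, and that $P\in\PP^1(K)$ is wandering. Given a finite
set~$S$ of places of~$K$ and $0<\ve\le1$, put
\[
  \Gamma=\Bigl\{n\ge0:\sum_{v\in S}d_v\lambda_v(\f^nP,A)
     \ge\ve\,\hh(\f^nP)\Bigr\}
\]
and
\[
  \Lambda=\log_d^+\left(\frac{h(\f)+\hh(A)}{\hh(P)}\right).
\]
There are constants $\gamma_1,\gamma_2,\gamma_3$ depending only on $d$,
$\ve$, and $[K:\QQ]$, and a constant
$\gamma_4=\gamma_4(K,S,\f,A,\ve)$ independent of~$P$, such that
\begin{itemize}
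\item[\upshape(a)]
  $\#\{n\in\Gamma:n>\gamma_1+\Lambda\}\le4^{\#S}\gamma_2$;
\item[\upshape(b)]
  $\#\Gamma\le4^{\#S}\gamma_3+\Lambda$;
\item[\upshape(c)]
  $n\le\gamma_4$ for every $n\in\Gamma$.
\end{itemize}
\end{theorem}

\begin{remark}
The proof gives (a) and~(b) with a polynomial in~$\#S$ in place
of~$4^{\#S}$. As in~\cite{HS}, the constant~$\gamma_4$ is ineffective.
\end{remark}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
If~$S$ is empty, then so is~$\Gamma$, so assume that $s=\#S\ge1$.
Let~$m$ be the least positive integer with
\begin{equation}
  \label{eq:m}
  \bigl(d/(d-1)\bigr)^{\lfloor m/3\rfloor}\ge D^3(120s/\ve)^2,
\end{equation}
and put $N=d^m$. Then $m\ll\log2s$ and $s\le N\le(2s)^{O(1)}$. For a
sufficiently large constant $C=C(d,D,\ve)\ge1$, let~$\Xcal$ be the set
of $x\in\PP^1(K)$ satisfying
\[
  \hh(x)\ge CN^3H\quad\text{and}\quad
  \sum_{v\in S}d_v\lambda_v(\f^mx,A)\ge\ve N\hh(x).
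\]
This set does not depend on~$P$. By~\eqref{eq:can}, its points satisfy
$\frac12\hh(x)\le h(x)\le2\hh(x)$.

\begin{claim}
The set~$\Xcal$ can be divided into at most~$sN$ classes so that
$\hh(y)\le32D^2N^2\hh(x)$ whenever~$x$ and~$y$ are in the same class.
\end{claim}

Let $x\in\Xcal$. Since $d_v\le1$, there is a place $v\in S$ with
\[
  \lambda_v(\f^mx,A)\ge\frac{\ve N}{s}\hh(x)\ge\ve CN^3H.
\]
Choose~$\alpha$ as in Lemma~\ref{lem:dist}, let~$\delta$ be its degree
over~$\QQ$, and put $R=N/e_\alpha(\f^m)$. For large~$C$, the error term
in that lemma is at most $\frac12\ve CN^3H$, so
\[
  \lambda_v(x,\alpha)\ge\frac{\ve R}{2s}\hh(x)\ge\frac{\ve R}{4s}h(x).
\]
Lemma~\ref{lem:ram} and~\eqref{eq:m} give
\[
  \sqrt R\ge\sqrt{\delta/D}\qquad\text{and}\qquad
  \sqrt R\ge120D^{3/2}s/\ve.
\]
Multiplying these, we find that $\ve R/(4s)\ge30D\sqrt\delta$. Thus~$x$
satisfies the second inequality in~\eqref{eq:TS}. For large~$C$ it also
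satisfies the first, because $\delta\le DN$ and $h(\alpha)\ll H$. We
classify the points of~$\Xcal$ by the pair~$(v,\alpha)$, and the claim
follows from Proposition~\ref{prop:TS}.

\smallskip
(a) Put $n_0=\log_d^+\bigl(H/\hh(P)\bigr)$. If $n\in\Gamma$ and
$n\ge n_0+4m+\log_dC$, then $\f^{n-m}P\in\Xcal$. This point has
canonical height $d^{n-m}\hh(P)$, so two such indices that lead to the
same class differ by at most $2m+\log_d(32D^2)$. Therefore
\[
  \#\{n\in\Gamma:n>n_0\}\ll m+sNm\ll(2s)^{O(1)}\ll4^s.
\]
By~\eqref{eq:one} we have $H\ll h(\f)+\hh(A)+\hh(P)$. Hence
$n_0\le\gamma_1+\Lambda$ for a suitable $\gamma_1\ge0$, which
proves~(a).

(b) Take $\gamma_3=\gamma_1+\gamma_2+1$ and apply~(a).

(c) By the claim,~$\hh$ is bounded on~$\Xcal$. Choose a bound
$B\ge CN^3H$, independent of~$P$. If $n\in\Gamma$ and $n\ge m$, then
$\f^{n-m}P$ either lies in~$\Xcal$ or has canonical height less
than~$CN^3H$. In both cases $P,\f P,\dots,\f^{n-m}P$ are distinct
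points of canonical height at most~$B$. Hence
\[
  n<m+\#\bigl\{x\in\PP^1(K):\hh(x)\le B\bigr\},
\]
and the right side is finite by~\eqref{eq:can} and Northcott's theorem.
\end{proof}

\section{Counting the Integral Points in an Orbit}
\label{sec:integral}

For completeness, we recover the application given in~\cite{HS}.

\begin{corollary}
Suppose that~$S$ contains the archimedean places, that~$\f^2$ is not a
polynomial, and that $P\in\PP^1(K)$ is wandering. Then the number
of~$n\ge1$ for which~$\f^n(P)$ is an $S$-integer is at most
\[
  4^{\#S}\gamma+\log_d^+\bigl(h(\f)/\hh(P)\bigr),
  \qquad\gamma=\gamma\bigl(d,[K:\QQ]\bigr).
\]
\end{corollary}

\begin{proof}
Take $\ve=\frac12$ and $A=\infty$, which is not exceptional
because~$\f^2$ is not a polynomial. If~$\f^nP$ is an $S$-integer, then
\[
  \sum_{v\in S}d_v\lambda_v(\f^nP,\infty)\ge h(\f^nP).
\]
So by~\eqref{eq:can}, either $n\in\Gamma$ or $d^n\hh(P)\ll h(\f)+1$.
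We also have $\hh(\infty)\ll h(\f)+1$. By~\eqref{eq:one} and
Theorem~\ref{thm:main}(a), all but at most $4^{\#S}\gamma_2$ of
these~$n$ satisfy $n\le\log_d^+\bigl(h(\f)/\hh(P)\bigr)+O(1)$.
\end{proof}

\end{document}
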